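\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{maintheorem}{Main Theorem (informal)}

\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{A Short Proof of the Giant Component Threshold\\ in Random Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ordering the edges of an \ER{} graph $G_{n,p}$ uniformly at random turns it into a temporal graph, in which paths must respect the order. Becker, Casteigts, Crescenzi, Kodric, Renken, Raskin, and Zamaraev proved that the largest temporally connected component of this graph, open or closed, grows from $o(n)$ to $n-o(n)$ vertices at $p=\log n/n$.

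We give a short, self-contained proof of their theorem. It rests on one inequality for the probability that a set of vertices fails to reach another. We prove the inequality with an explicit potential function and apply it twice: first to select the vertices of the component, then to connect them. The argument also narrows the known bound on the width of the transition from $O\big(\frac{\log n}{n\log\log n}\big)$ to $O\big(\frac{\log\log n}{n}\big)$.
\end{abstract}

\noindent\textbf{Keywords:} random temporal graph, sharp threshold, temporal connected component, potential function

\section{Introduction}

In a network whose links are available only at certain moments, information has to traverse the links in chronological order. \emph{Temporal graphs} model this by attaching time labels to edges and admitting only paths along which the labels increase~\cite{KKK}. The resulting reachability relation is neither symmetric nor transitive, so a set of mutually reachable vertices may depend on outside vertices for its connections. This leads to two notions of component~\cite{BF}: the connecting paths may leave an \emph{open} component, but must stay inside a \emph{closed} one.

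\paragraph*{Reachability in Random Temporal Graphs.}
Casteigts, Raskin, Renken, and Zamaraev~\cite{CRRZ} studied the \emph{temporal \ER{} graph}, which is $G_{n,p}$ with a uniformly random order on its edges. They found sharp thresholds at $\log n/n$, $2\log n/n$, and $3\log n/n$ for reachability between a fixed pair, from a fixed vertex to all others, and between all pairs. Broutin, Kam\v{c}ev, and Lugosi~\cite{BKL} recovered these thresholds using random recursive trees and branching processes, and determined the lengths of shortest and longest temporal paths. More recent work treats the doubling time of reachable sets~\cite{AMS} and reachability in inhomogeneous models~\cite{BLP,BC}.

\paragraph*{Giant Components.}
Becker et al.~\cite{Giant} proved that giant components of both kinds appear at $p=\log n/n$. Atamanchuk, Devroye, and Lugosi~\cite{ADL} strengthened the subcritical half: for $p=c\log n/n$ with fixed $c<1$, the largest component has bounded size asymptotically almost surely (a.a.s.). The supercritical half does not follow directly from the threshold for a fixed pair. That threshold connects most pairs, whereas a component requires all of its pairs to be connected. For a closed component there is a further obstacle, since discarding badly connected vertices destroys paths between the others. To our knowledge, the only earlier proof of this half is the one in~\cite{Giant}.

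\subsection{Contributions}

We give a simpler proof of the theorem of Becker et al., with a smaller error term.

\begin{maintheorem}
Let $\eps(n)=10\log\log n/n$. In a temporal \ER{} graph, the largest open component and the largest closed component both have
\begin{enumerate}[(i)]
\item $o(n)$ vertices a.a.s.\ when $p\le \frac{\log n}{n}-\eps(n)$, and
\item $n-o(n)$ vertices a.a.s.\ when $p\ge \frac{\log n}{n}+\eps(n)$.
\end{enumerate}
\end{maintheorem}

\noindent
The proofs in~\cite{Giant} take $\eps(n)$ of order $\log n/(n\log\log n)$. Our proof assumes no earlier result on temporal graphs, and the only probabilistic inequalities it uses are Markov's inequality and the union bound.

\subsection{Significance of the Results \& Techniques}

\textbf{Results.}
The key statement is Theorem~\ref{thm:target}. It says, roughly, that a set of $m+1$ vertices fails to reach a set of $m$ vertices with probability at most $\binom nm\ee^{-mnp}$. At $p=\log n/n$ this is about $1/m!$, so sets of only $\log n$ vertices already allow a union bound over all pairs of vertices. For $m$ of order $n/\log n$ and $p$ of order $\log\log n/n$, the same bound allows a union bound over all \emph{sets} of size $m$. This second regime is what controls the effect of discarding vertices.

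\medskip\noindent
\textbf{Techniques.}
We keep three ideas from~\cite{Giant}: revealing the two ends of the time interval before its middle, recording the revealed edges in a base graph, and starting from a set in which every vertex has a moderately large reach. The two long parts of that proof are replaced.

The first is the analysis of foremost forests, which involves truncated waiting times, Azuma's inequality, a two-hop connectivity bound, and the distribution of each newly reached vertex. In its place we compute the expected decrease of one potential function. The second is the construction of the starting set through sectors, clocked paths, and collision estimates. In its place we delete bad vertices greedily and invoke Theorem~\ref{thm:target} again. As a result, we need no intermediate growth phase to sets of size $n^{1/3}$, no tree growth estimates from~\cite{CRRZ}, and no separate argument for open components.

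Our ingredients have classical antecedents. The reachable set grows much like a simple epidemic~\cite{Bailey} or a ball in first-passage percolation on $K_n$~\cite{Janson}; the latter analogy is discussed in~\cite{CRRZ,BKL}. Our potential adapts the standard martingale $\ee^{mt}/\binom{Z_t-1}{m}$ of a Yule process $Z_t$. Greedy deletion is the usual way to find cores and expanding subgraphs in static graphs (see~\cite{Kriv}). The lower bound on the threshold is the first moment computation of~\cite[Section~2]{BKL}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:target} proves the reachability inequality, and Section~\ref{sec:threshold} derives the threshold from it.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $\delta(G)$ is the minimum degree of a graph $G$. We regard edges as two-element sets. For $R\subseteq V(G)$, we write $\partial R$ for the set of edges of $G$ with exactly one endpoint in $R$. We use the estimate $\binom nk\le(\ee n/k)^k$ throughout.

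\subsection{Temporal Graphs}

A \emph{temporal graph} $\G$ is a graph in which each edge $e$ carries one real label $\lambda(e)$. A path is \emph{temporal} if its labels strictly increase, and $u$ \emph{reaches} $v$ if some temporal path leads from $u$ to $v$. Paths without edges are allowed, so each vertex reaches itself. A set $S$ reaches a set $T$ if some vertex of $S$ reaches some vertex of $T$. A walk with increasing labels can be shortened to a temporal path with the same endpoints by cutting out closed subwalks.

For an interval $I$, let $\G_I$ consist of all vertices of $\G$ and the edges with labels in $I$. For a vertex set $W$, let $\G[W]$ be the temporal graph induced by $W$. An \emph{open component} is a maximal set $Z$ whose vertices all reach one another in $\G$. A \emph{closed component} is a maximal set $Z$ whose vertices all reach one another in $\G[Z]$. Every closed component is contained in an open one.

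\subsection{Random Temporal Graph Models}

We follow the notation of~\cite{Giant}. Given a \emph{base graph} $G$ and $p\in[0,1]$, draw independent uniform labels $\lambda(e)\in[0,1]$ for all $e\in E(G)$ and keep the edges with $\lambda(e)\le p$. The law of the resulting temporal graph is $\F_p(G)$. For $G=K_n$, the kept edges form $G_{n,p}$ and their order is uniformly random. Thus $\F_{n,p}:=\F_p(K_n)$ is the temporal \ER{} model. Raising $p$ only adds edges, so it cannot decrease the size of a largest component of either kind.

\section{Target Set Reachability}\label{sec:target}

This section proves our one technical tool.

\begin{theorem}[Target Set Reachability]\label{thm:target}
Let $n,m,r$ be positive integers with $2r+m\le n$, and let
\begin{itemize}
\item $G$ be a graph with at most $n$ vertices and $\delta(G)\ge n-r$,
\item $S,T\subseteq V(G)$ be sets with $|S|>m$ and $|T|\ge m$, and
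\item $\G\sim\F_p(G)$.
\end{itemize}
Then
\[
\prob[\,S\text{ does not reach }T\text{ in }\G\,]\le\binom nm\ee^{-m(n-2r-m)p}.
\]
\end{theorem}

The idea is to follow the set reached from $S$ as time passes. A small reached set grows quickly relative to its size, while a large one is likely to hit $T$ soon. The potential below weighs these two kinds of progress so that their sum does not depend on the size of the set.

\begin{proof}
We may assume that $|T|=m$ and $p>0$. Put $\kappa:=m(n-2r-m)\ge0$. For $S\subseteq R\subseteq V(G)$, define
\[
\Phi(R):=\begin{cases}1\big/\binom{|R|-1}{m}&\text{if }R\cap T=\emptyset,\\[2pt] 0&\text{otherwise.}\end{cases}
\]
Since $|S|>m$, the function $\Phi$ takes values in $[0,1]$. It does not increase when $R$ grows. For $e\in\partial R$, let $D(R,e):=\Phi(R)-\Phi(R\cup e)\in[0,1]$ be the drop caused by crossing $e$.

\medskip\noindent\textbf{Step 1: The total drop.}
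We claim that
\begin{equation}\label{eq:drop}
\sum_{e\in\partial R}D(R,e)\ge\kappa\,\Phi(R).
\end{equation}
This is trivial if $R$ meets $T$, so suppose it does not, and let $k=|R|$. There are two kinds of edges in $\partial R$.
\begin{itemize}
\item An edge into $T$ has drop $\Phi(R)$. At most $n-k$ vertices lie outside $R$, so each vertex of $T$ has at least $k-r$ neighbors in $R$. Hence there are at least $m(k-r)$ such edges.
\item Any other edge has drop $\frac mk\Phi(R)$, because $\binom{k-1}{m}\big/\binom km=1-\frac mk$. Each vertex of $R$ has at least $n-r-k-m$ neighbors outside $R\cup T$. Hence there are at least $k(n-r-k-m)$ such edges.
\end{itemize}
Adding the two contributions gives~\eqref{eq:drop}, since $m(k-r)+m(n-r-k-m)=\kappa$.

\medskip\noindent\textbf{Step 2: Boundary edges appear at rate at least one.}
Let $R_t$ be the set of vertices reached from $S$ in $\G_{[0,t]}$. Fix an interval $J=(t,t+h]\subseteq[0,p]$, a set $R\supseteq S$, and an edge $e\in\partial R$. We claim that
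\begin{equation}\label{eq:rate}
\prob[R_t=R\text{ and }\lambda(e)\in J]\ge h\,\prob[R_t=R].
\end{equation}
If $R_t=R$, then no temporal path from $S$ in $\G_{[0,t]}$ uses $e$, since all vertices of such a path lie in $R$. Therefore $R_t$ is unchanged if we replace $\lambda(e)$ by any value greater than $t$. Now resample $\lambda(e)$ independently. With probability $h\,\prob[R_t=R]$, the old labeling has $R_t=R$ and the new label lies in $J$. In that case the new labeling satisfies the event on the left of~\eqref{eq:rate}. The two labelings have the same law, which proves the claim.

\medskip\noindent\textbf{Step 3: Exponential decay.}
Let $N$ be the number of labels in $J$. Every $e\in\partial R_t$ with $\lambda(e)\in J$ satisfies $R_t\cup e\subseteq R_{t+h}$. Consequently,
\[
\Phi(R_t)-\Phi(R_{t+h})\ \ge\sum_{e\in\partial R_t,\ \lambda(e)\in J}D(R_t,e)\ -\ \binom N2 .
\]
Indeed, the left side is nonnegative, and if the sum is nonempty, then the left side is at least its largest term while the other terms add up to at most $N-1\le\binom N2$.

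Write $\varphi(t):=\E[\Phi(R_t)]$. By~\eqref{eq:rate} and then~\eqref{eq:drop}, the expectation of the sum is at least
\[
h\sum_R\prob[R_t=R]\sum_{e\in\partial R}D(R,e)\ \ge\ \kappa h\,\varphi(t).
\]
Also $\E\binom N2\le n^4h^2$, and so $\varphi(t+h)\le(1-\kappa h)\varphi(t)+n^4h^2$. Take $h=p/\ell$ for an integer $\ell>\kappa$ and iterate $\ell$ times, starting from $\varphi(0)\le1$. This yields
\[
\varphi(p)\le\Big(1-\frac{\kappa p}{\ell}\Big)^{\ell}+\frac{n^4p^2}{\ell}.
\]
Letting $\ell\to\infty$ with $n$ fixed, we get $\varphi(p)\le\ee^{-\kappa p}$. Finally, if $S$ does not reach $T$, then $\Phi(R_p)\ge1/\binom nm$. The theorem follows from Markov's inequality.
\end{proof}

\section{Sharp Threshold for Giant Open and Closed Components}\label{sec:threshold}

We can now state and prove the main result. From here on, $n$ is assumed to be sufficiently large.

\begin{theorem}[Main Result]\label{thm:main}
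Let $\eps(n)=10\log\log n/n$, and let $\G\sim\F_{n,p}$.
\begin{enumerate}[(i)]
\item If $p\le\frac{\log n}{n}-\eps(n)$, then a.a.s.\ every open component of $\G$, and hence every closed one, has at most $n/\log n$ vertices.
\item If $p\ge\frac{\log n}{n}+\eps(n)$, then a.a.s.\ $\G$ has a closed component, and hence an open one, with at least $n-n/\log n$ vertices.
\end{enumerate}
\end{theorem}

\subsection{Lower Bound on the Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
There are at most $n^{k+1}$ directed paths with $k$ edges in $K_n$, and each is a temporal path of $\G$ with probability $p^k/k!$. If the largest open component has $L$ vertices, then $\G$ contains at least $L^2$ temporal paths, one for each ordered pair of its vertices (equal or not). Therefore
\[
\E[L^2]\le\sum_{k\ge0}\frac{n^{k+1}p^k}{k!}=n\ee^{np}\le\frac{n^2}{(\log n)^{10}},
\]
and Markov's inequality gives $\prob[L>n/\log n]\le(\log n)^{-8}$.
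\end{proof}

\subsection{Upper Bound on the Threshold}

By monotonicity, it suffices to treat $p=\frac{\log n}{n}+\eps(n)$. Let $V$ be the vertex set of $\G$, and set
\[
d:=\lceil\log n\rceil,\qquad s:=\Big\lfloor\frac{n}{2d}\Big\rfloor,\qquad q:=\frac{5\log\log n}{n}.
\]
Split $[0,p]$ into $I_1=[0,q]$, $I_2=(q,p-q)$, and $I_3=[p-q,p]$. The middle interval has length exactly $\log n/n$.

We use the two short intervals to choose a set $W$. We then connect each pair $x,y\in W$ inside $W$ according to the scheme
\[
x\ \xrightarrow{\ I_1\ }\ A(x)\ \xrightarrow{\ I_2\ }\ B(y)\ \xrightarrow{\ I_3\ }\ y,
\]
where $A(x)$ and $B(y)$ each have more than $d$ vertices. The next lemma, proved in Section~\ref{sec:bootstrap}, supplies $W$.

\begin{lemma}[Choice of the Component]\label{lem:bootstrap}
There is a set $W\subseteq V$, determined by $\G_{I_1}$ and $\G_{I_3}$, such that a.a.s.\ $|W|\ge n-2s$ and every vertex of $W$
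\begin{enumerate}[(a)]
\item reaches more than $d$ vertices in $\G_{I_1}[W]$, and
\item is reached by more than $d$ vertices in $\G_{I_3}[W]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
We reveal the labels in two phases.

\medskip\noindent\textbf{Phase 1.}
Reveal the edges with labels in $I_1\cup I_3$, together with their labels. The probability that some vertex is incident with at least $s$ of these edges is at most
\[
n\binom ns(2q)^s\le n\Big(\frac{2\ee nq}{s}\Big)^s=o(1).
\]
Condition on any outcome of this phase in which there is no such vertex and the conclusion of Lemma~\ref{lem:bootstrap} holds. For $x,y\in W$, let $A(x)$ be the set that $x$ reaches in $\G_{I_1}[W]$, and let $B(y)$ be the set of vertices that reach $y$ in $\G_{I_3}[W]$. These sets are now fixed, and each has more than $d$ elements.

\medskip\noindent\textbf{Phase 2.}
Let $H$ be the graph on $W$ whose edges are the pairs not revealed in Phase~1. Then $\delta(H)\ge|W|-s\ge n-3s$. Under our conditioning, the labels of the edges of $H$ are independent and uniform on $[0,1]\setminus(I_1\cup I_3)$. Hence, up to an increasing affine change of time, $\G_{I_2}[W]$ has law $\F_{p'}(H)$ with
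\[
p'=\frac{p-2q}{1-2q}\ge\frac{\log n}{n}.
\]
Apply Theorem~\ref{thm:target} with $m=d$ and $r=3s$. For fixed $x,y\in W$, the probability that $A(x)$ does not reach $B(y)$ in $\G_{I_2}[W]$ is at most
\[
\binom nd\ee^{-d(n-6s-d)\log n/n}
\le\Big(\frac{\ee}{d}\cdot\ee^{(6s+d)\log n/n}\Big)^d
\le\Big(\frac{\ee^5}{d}\Big)^d\le n^{-3}.
\]
Here we used $6s\log n\le3n$ and $d\log n\le n$, and then $d\ge\max\{\log n,\ee^8\}$.

By the union bound, with probability at least $1-1/n$ the set $A(x)$ reaches $B(y)$ in $\G_{I_2}[W]$ for all $x,y\in W$. Concatenating paths from $I_1$, $I_2$, and $I_3$ then gives a walk from $x$ to $y$ inside $W$ with increasing labels. Thus all vertices of $W$ reach one another in $\G[W]$. So $W$ is contained in a closed component, and $|W|\ge n-2s\ge n-n/\log n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bootstrap}}\label{sec:bootstrap}

We delete offending vertices one at a time. A long run of deletions would produce a large set that reaches too few vertices, and Theorem~\ref{thm:target} rules out all such sets at once.

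\begin{proof}
Start with $W=V$ and $X=Y=\emptyset$. While some vertex of the current set $W$ violates (a) or (b), remove the first such vertex in a fixed order of $V$. Put it into $X$ if it violates (a), and into $Y$ otherwise. The final set $W$ is determined by $\G_{I_1}$ and $\G_{I_3}$, and all its vertices satisfy (a) and (b). It remains to show that a.a.s.\ neither $X$ nor $Y$ ever has $s+1$ elements.

Suppose that $X$ is the first to reach this size, and stop the process at that moment, so that $|X|=s+1$ and $|Y|\le s$. Consider a temporal path from $X$ to a vertex $v$ in $\G_{I_1}[V\setminus Y]$, and let $x$ be its last vertex in $X$. The part of the path after $x$ avoids $X\cup Y$, so it was still in $W$ when $x$ was removed. Hence $v$ is one of the at most $d$ vertices that $x$ reached at that moment. It follows that $X$ reaches at most $d(s+1)\le n/2+d$ vertices in $\G_{I_1}[V\setminus Y]$, which leaves at least $s$ vertices of $V\setminus Y$ unreached. We have thus found disjoint sets $X,Y,T\subseteq V$ such that
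\begin{equation}\label{eq:witness}
|X|=s+1,\quad|Y|\le s,\quad|T|=s,\quad\text{and $X$ does not reach $T$ in $\G_{I_1}[V\setminus Y]$.}
\end{equation}

There are at most $n^2\binom ns^3$ triples of sets with these sizes. For each fixed triple, apply Theorem~\ref{thm:target} to the complete base graph on $V\setminus Y$, with $m=s$, $r=s+1$, and $q$ in place of~$p$. The probability that some triple satisfies~\eqref{eq:witness} is then at most
\[
n^2\binom ns^4\ee^{-s(n-3s-2)q}
\le n^2\left[\Big(\frac{\ee n}{s}\Big)^4\ee^{-(n-3s-2)q}\right]^s
=n^2\Big[(\log n)^{4-5+o(1)}\Big]^s=o(1),
\]
because $s=\Theta(n/\log n)$ and $nq=5\log\log n$.

The case in which $Y$ is the first to have $s+1$ elements is symmetric. Replacing each label $\lambda$ in $I_3$ by $p-\lambda$ reverses all temporal paths of $\G_{I_3}$ and turns it into a temporal graph with law $\F_{n,q}$. The same argument then applies with the roles of $X$ and $Y$ exchanged. Hence a.a.s.\ $|X|,|Y|\le s$ at the end, and $|W|\ge n-2s$.
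\end{proof}

\end{document}
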